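\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\kk}{\hat\kappa}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Hper}{H^1_{\rm per}}
\newcommand{\nqs}{n_{\rm qs}}
\newcommand{\sper}{\sigma_{\rm per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sub-Wavelength Plasmonic Crystals:\\
the Range of the Power Series for the First Band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fortes, Lipton and Shipman expanded the first band of a crystal of plasmonic
rods in powers of $\eta=kd$, where $k$ is the wavenumber and $d$ is the period.
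We determine, up to absolute constants, the radius $R$ within which this series
converges to the first band. For every rod shape and every direction of
propagation, $R$ is comparable to $\nqs\sqrt\sigma$, where $\nqs$ is the
quasi-static index of refraction and $\sigma$ is the lowest electrostatic
resonance. We also give an explicit lower bound for $R$, which enlarges the
known radii for circular rods by factors of $35$ to $90$. For small rods we find
$R$ asymptotically exactly. For circular rods separated by a narrow gap
$\delta$, the radius of convergence has order $|\log\delta|^{-1/2}$.

\smallskip\noindent
{\bf Keywords:} Meta-material, Plasmonic crystal, Dispersion relation,
Radius of convergence, Electrostatic resonance
\end{abstract}

\section{Introduction}

A plasmonic crystal is a periodic array of metallic rods in a dielectric host.
When the period $d$ is short compared with the wavelength, the array acts on
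waves much like a homogeneous material. The departure from this quasi-static
behavior is measured by $\eta=kd$, where $k$ is the Bloch wavenumber. We consider
H-polarized waves in a lossless non-magnetic crystal whose host has unit
permittivity and whose rods have permittivity
\[
 \epsilon_P(\omega)=1-\frac{\omega_p^2}{\omega^2},\qquad \omega_p=\frac cd ,
\]
in the scaling of Shvets \& Urzhumov (2004).

For rods invariant under a half turn, Fortes, Lipton \& Shipman (2010) proved
that the first branch of the dispersion relation has a convergent expansion
\begin{equation}\label{intro-series}
 \omega^2=c^2k^2\sum_{n\ge0}\xi_{2n}^2\eta^{2n},\qquad \xi_0^2=\nqs^{-2},
\end{equation}
and that the magnetic field has one too. They majorized the coefficients by
Catalan numbers and obtained radii between $1/340$ and $1/60$ for five sizes of
circular rod. They later observed that generating functions remove the symmetry
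hypothesis, although that method gives no estimate of the radius (Fortes
\emph{et al.} 2011).

This paper determines how far the expansion is valid. Let $R$ be the largest
radius within which the two series converge and \eqref{intro-series} is the
lowest Bloch frequency. Theorem~\ref{main} states that
\begin{equation}\label{intro-main}
 c_0\,\nqs\sqrt\sigma\ \le\ R\ \le\ C_0\,\nqs\sqrt\sigma ,
\end{equation}
where $\omega_p\sqrt\sigma$ is the lowest electrostatic resonance frequency of
the array. The constants $c_0,C_0>0$ depend neither on the rods nor on the
direction of propagation. Thus, up to a universal factor, \emph{the expansion
describes the first band until the quasi-static line $\omega=ck/\nqs$ meets the
first plasmon resonance.}

We do not compute $c_0$ and $C_0$. For numerical use, Theorem~\ref{explicit}
gives
\begin{equation}\label{intro-explicit}
 R\ \ge\ \frac{\sqrt3}{2\sqrt{1+A^2}},
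\end{equation}
where $A$ is the norm of harmonic extension from the host into the rods.
Table~\ref{radii} lists the resulting values for circular rods. By
Theorem~\ref{limits}, $R\sqrt{1+A^2}\to1$ for small rods of any shape, so the
factor $\sqrt3/2$ cannot be replaced by any number greater than one. In
particular $R\to1/\sqrt2$ for small circular rods. At the other extreme, the
radius tends to zero as circular rods come into contact, but only
logarithmically.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline
$r$&$0.1$&$0.2$&$0.3$&$0.4$&$0.45$\\ \hline
radius of Fortes \emph{et al.} (2010)&$1/60$&$1/68$&$1/88$&$1/96$&$1/340$\\ \hline
radius of Theorem~\ref{explicit}&$0.600$&$0.561$&$0.489$&$0.367$&$0.266$\\ \hline
corresponding wavelength ($\mu$m)&$1.05$&$1.12$&$1.29$&$1.72$&$2.36$\\ \hline
\end{tabular}
\caption{Lower bounds on the radius of convergence for circular rods of radius
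$rd$. The last row is the shortest wavelength covered by Theorem~\ref{explicit}
when $d=10^{-7}$\,m. The earlier values ran from $38$ to $214\,\mu$m.}
\label{radii}
\end{table}

Electrostatic resonances go back to Bergman (1978), and Bruno (1991) bounded
them by extension constants. Chen \& Lipton (2013) used them to construct series
in $\eta$ for crystals containing both plasmonic and high-dielectric rods.
Lipton \& Viator (2017) used them to bound from below the radius of a different
expansion, in the inverse contrast at fixed wavevector. We know of no earlier
upper bound for the range of \eqref{intro-series}.

Several of our tools are borrowed. Treating the polarization as an additional
unknown is the auxiliary field method; see Raman \& Fan (2010). In the plane, the
maximum principle gives estimates that do not depend on an upper bound for the
coefficients. This was exploited by Briane \& Casado-D\'iaz (2007) and, for the
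first Bloch eigenvalue of a positive medium, by Briane \& Vanninathan (2014), who
also use harmonic coordinates and weighted Poincar\'e inequalities. Our upper
bound uses positive Bloch solutions (Agmon 1984). Lemma~\ref{coeff} adapts an
argument that Heller \emph{et al.} (2023) applied to hydrodynamic dispersion
relations. Lemma~\ref{fourth} is a quantitative analogue of the sign of the
Burnett tensor found by Conca \emph{et al.} (2006).

\section{Mathematical Formulation and Background}

Let $Q=(-\frac12,\frac12)^2$ be the period cell. The rods occupy a nonempty open
Lipschitz set $P$ with $\overline P\subset Q$, and the host
$H=Q\setminus\overline P$ is connected. The set $P$ may have several components,
and no symmetry is assumed. The direction of propagation is a real unit vector
$\kk$. We write $(f,g)_D=\int_Df\cdot\bar g$ and $\|f\|_D^2=(f,f)_D$, omit the
subscript when $D=Q$, and put $\av f=\int_Qf$. The letter $C$ always denotes an
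absolute constant.

For $u\in H^1(H)$, let $Eu$ be the extension that is harmonic in $P$. Define
\begin{equation}\label{constants}
 A=\sup_{u\in H^1(H)}\frac{\|\nabla Eu\|_P}{\|\nabla u\|_H},\qquad
 s=\frac1{1+A^2},\qquad
 \sigma=\inf_{u\in\mathbb C\,\kk\cdot y+\Hper(H)}
        \frac{\|\nabla u\|_H^2}{\|\nabla Eu\|^2},
\end{equation}
constant functions being excluded. Let $\sper$ be the last infimum taken over
periodic $u$ only. Then $0<s\le\sigma\le\sper\le1$.

Put $\lambda=\omega^2/\omega_p^2$ and $\nabla_\eta=\nabla+i\eta\kk$. The magnetic
field $u=e^{i\eta\kk\cdot y}h(y)$, with $h\in\Hper(Q)$, satisfies
$-\nabla\cdot\epsilon^{-1}\nabla u=\lambda u$, where $\epsilon^{-1}=1$ in $H$ and
$\epsilon^{-1}=\lambda/(\lambda-1)$ in $P$. The weak form is
\begin{equation}\label{master}
 (1-\lambda)(\nabla_\eta h,\nabla_{\bar\eta}v)_H
 -\lambda(\nabla_\eta h,\nabla_{\bar\eta}v)_P-\lambda(1-\lambda)(h,v)=0,
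 \qquad v\in\Hper(Q).
\end{equation}
For $\lambda\ne0$ it implies
\begin{equation}\label{interior}
 (\nabla_\eta h,\nabla_{\bar\eta}v)_P+(1-\lambda)(h,v)_P=0,\qquad v\in H_0^1(P).
\end{equation}
We call $h\neq0$ an \emph{eigenfunction} for $(\eta,\lambda)\in\mathbb C^2$ if it
satisfies both equations.

For $\Re\lambda<1$, equation \eqref{interior} reads $\Delta u=(1-\lambda)u$ and
determines $h$ in $P$ from its values in $H$. The left side of \eqref{master}
then depends only on $h|_H$ and $v|_H$. It defines a holomorphic family of
operators $T(\eta,\lambda)$ from $\Hper(H)$ to its antidual. Extending $v$
harmonically shows that, up to compact terms, the form of $T$ is
$(\nabla h,\nabla v)_H-\lambda(\nabla Eh,\nabla Ev)$. Hence $T$ is Fredholm of
index zero for $|\lambda|<\sigma$.

For real $\eta$ and $\lambda<1$, the operator $T/(1-\lambda)$ is Hermitian, with
quadratic form
\begin{equation}\label{form}
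 \|\nabla u\|_H^2-\lambda\min_U
 \Big\{\|U\|^2+\frac{\|\nabla U\|_P^2}{1-\lambda}\Big\},
 \qquad u\in e^{i\eta\kk\cdot y}\Hper(H).
\end{equation}
Here $U$ runs over the $H^1(Q)$ extensions of $u$. The \emph{first band}
$\lambda_1(\eta)$ is the largest $\lambda$ for which this form is nonnegative. It
is even in $\eta$, and $0\le\lambda_1<1$. The form is coercive for
$\lambda<\lambda_1$ and cannot be coercive at $\lambda_1$. So $\lambda_1(\eta)$
is the least real $\lambda$ at which $T(\eta,\lambda)$ is not invertible.

We shall need one identity for complex $\eta=\alpha+i\beta$. Given an
eigenfunction with $\lambda\ne1$, define
\[
 Y=\frac{1_P\nabla_\eta h}{\lambda-1},\qquad
 J=\nabla_\eta h+Y,\qquad W=\nabla_\alpha h+Y=J+\beta\kk h .
\]
Then $J=\lambda Y$ in $P$, and \eqref{master} and \eqref{interior} become
\begin{equation}\label{system}
 (J,\nabla_{\bar\eta}v)=\lambda(h,v)\quad(v\in\Hper(Q)),\qquad
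 (Y,\nabla_{\bar\eta}v)=(h,v)\quad(v\in H^1_0(P)).
\end{equation}
Take $v=h$ in the first equation and add $(J,Y)=\lambda\|Y\|^2$. This gives
$(W-\beta\kk h,W+\beta\kk h)=\lambda(\|h\|^2+\|Y\|^2)$. In particular
$\lambda\ge0$ when $\eta$ is real, and in general
\begin{equation}\label{energy}
 \|W\|^2=\beta^2\|h\|^2+\Re\lambda\,(\|h\|^2+\|Y\|^2),
 \qquad\text{so that}\qquad \Re\lambda\ge-\beta^2 .
\end{equation}

Section~\ref{sec:series} introduces the series and states the theorems.
Section~\ref{sec:explicit} proves the explicit bound. Sections~\ref{sec:lower}
and~\ref{sec:upper} prove the two halves of \eqref{intro-main}, and
section~\ref{sec:limits} treats small rods and nearly touching rods. Effective
properties and truncation errors are discussed in section~\ref{sec:errors}.

\section{Power Series Expansions}\label{sec:series}

Two cell problems determine the quasi-static limit. Let $\psi_0=1$ in $H$ and
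$\Delta\psi_0=\psi_0$ in $P$, and put $\mu=\av{\psi_0}$. Comparison with
$\frac12(\frac14-y_1^2)$ gives $\frac78\le\psi_0\le1$, and integration by parts
gives
\begin{equation}\label{mu}
 \mu=\min\{\|U\|^2+\|\nabla U\|_P^2:\ U=1\text{ in }H\}\in[\tfrac78,1].
\end{equation}
Let $\phi=\kk\cdot y+\chi$ minimize $\|\nabla\phi\|_H$ over real periodic $\chi$,
with $\phi$ harmonic in $P$ and $\av\chi=0$. Put
\[
 b=\nabla\phi,\qquad a=\|b\|_H^2>0,\qquad L=\sqrt{a/\sigma}.
\]
Every competitor for $\sigma$ has the form $w+\tau\phi$ with $w$ periodic, and
$(\nabla w,b)_H=0$. The Cauchy--Schwarz inequality and $\av b=\kk$ therefore give
\begin{equation}\label{L}
 1\le\|b\|^2\le L^2\le\|b\|^2+a/\sper .
\end{equation}

Section~\ref{sec:explicit} shows that near $\eta=0$ there is a unique
holomorphic family $\lambda(\eta)$, $h_\eta$ of eigenvalues and eigenfunctions
with $\lambda(0)=0$ and $\av{h_\eta}=\mu$, and that $\lambda=\lambda_1$ for small
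real $\eta$. Thus
\begin{equation}\label{series}
 \lambda(\eta)=\eta^2\sum_{n\ge0}\xi_{2n}^2\eta^{2n},\qquad
 h_\eta=\sum_{n\ge0}h_n\eta^n,\qquad h_0=\psi_0 ,
\end{equation}
where the $\xi^2_{2n}$ are real numbers of either sign. At first order
\eqref{master} gives $h_1=i\chi+\text{const}$ in $H$. Taking $v=1$ at second
order gives $\xi_0^2=a/\mu$. Hence
\[
 \nqs\sqrt\sigma=\sqrt\mu/L .
\]
These are the series of Fortes \emph{et al.} (2010), except that they fix the
mean of $h_\eta$ over $H$ rather than over $Q$. That changes $h_\eta$ by a scalar
factor, which is estimated in section~\ref{sec:errors}.

Let $R_c$ be the radius of the largest disc in which both series \eqref{series}
converge, the second in $H^1(Q)$. By analytic continuation, $h_\eta$ is an
eigenfunction for $(\eta,\lambda(\eta))$ throughout this disc. Let
\[
 R=\sup\{\rho\le R_c:\ \lambda(\eta)=\lambda_1(\eta)\text{ for }-\rho<\eta<\rho\}.
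\]

\begin{Theorem}[Range of the expansion]\label{main}
There are absolute constants $c_0,C_0>0$ such that, for every $P$ and every $\kk$,
\[
 c_0\,\nqs\sqrt\sigma\le R\le C_0\,\nqs\sqrt\sigma .
\]
\end{Theorem}

\begin{Theorem}[Explicit radius]\label{explicit}
For every $P$ and every $\kk$, $R\ge R_1:=\frac12\sqrt{3s}$. For a centered disc
of radius $r<\frac12$, one has $R_1^2\ge\frac38(1-4r^2)$.
\end{Theorem}

\begin{Theorem}[Small rods and nearly touching rods]\label{limits}\leavevmode
\begin{itemize}
\item[(i)] As $r\to0$, uniformly in $\kk$ and in $P\subset\{|y|<r\}$, each of
$R/\sqrt s$, $\sigma/s$ and $\nqs$ tends to $1$. For discs, $R\to1/\sqrt2$.
\item[(ii)] For the disc of radius $(1-\delta)/2$ with $\delta$ small, both $R$
and $R_c$ lie between $C^{-1}|\log\delta|^{-1/2}$ and $C|\log\delta|^{-1/2}$.
\end{itemize}
\end{Theorem}

Every lower bound for $R$ is also one for $R_c$. The upper bound of
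Theorem~\ref{main} is false for $R_c$, because a symmetry can let the analytic
branch cross another band; see Remark~\ref{rhombus}.

The coefficients obey the following bound, which involves no geometric constant.

\begin{Lemma}\label{coeff}
If $\rho\le R_c$, then $|\xi^2_{2n}|\le\rho^{-2n}$ for all $n\ge1$.
\end{Lemma}

\begin{proof}
Put $z=\eta^2$. Since $2\beta^2=|z|-\Re z$, inequality \eqref{energy} shows that
$\rho^2+2\lambda-z$ has nonnegative real part for $|z|<\rho^2$. Its value at
$z=0$ is $\rho^2$. By Carath\'eodory's inequality its coefficient of $z^{n+1}$,
which is $2\xi_{2n}^2$, has modulus at most $2\rho^2\rho^{-2(n+1)}$.
\end{proof}

\section{An Explicit Radius for Rods of Arbitrary Shape}\label{sec:explicit}

We show that no eigenvalue can cross a certain circle in the $\lambda$-plane. Fix
$0<x<1$ and consider an eigenfunction with $|\eta|\le x$ and $|\lambda|<1$. Put
$w=h-\av h$. For $0\ne G\in2\pi\mathbb Z^2$ and $p=G+\eta\kk$, the first equation
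of \eqref{system} relates the Fourier coefficients by
$(p\cdot p-\lambda)h_G=ip\cdot Y_G$. We have $|p|^2=|G+\alpha\kk|^2+\beta^2$ and
$\Re(p\cdot p)=|G+\alpha\kk|^2-\beta^2$, so
\[
 |h_G|\le\frac{\sqrt{(|G|-x)^2+x^2}}{(|G|-x)^2-x^2-1}\,|Y_G| .
\]
The product of this fraction with $|G|$ decreases in $|G|$. Evaluating at
$|G|=2\pi$ gives
\begin{equation}\label{fourier}
 |h_G|\le\frac{2\pi}{5}\,\frac{|Y_G|}{|G|}\quad\text{if }x=\frac{\sqrt3}2,
 \qquad\qquad |h_G|\le\frac{2|Y_G|}{|G|}\quad\text{for all }x<1 .
\end{equation}

\begin{Proposition}\label{criterion}
Let $x^2<\theta<1$. Suppose that $\|w\|\le\gamma\|Y\|$ for every eigenfunction
with $|\eta|\le x$ and $|\lambda|<1$. Let $e\ge(1+x^2)/\Lambda_P$, where
$\Lambda_P$ is the first Dirichlet eigenvalue of $P$, and put
\[
 D(l)=1-l-e-\gamma^2(x^2+l+e),\qquad N(l)=e+l-l^2/x^2 .
\]
If $D(\theta)>0>N(\theta)$, then $R\ge x\sqrt s$. For $|\eta|<x\sqrt s$, the
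number $\lambda(\eta)$ lies in the disc $|\lambda|\le\theta s$ and is the only
eigenvalue there. Its eigenfunction satisfies
\begin{equation}\label{cone}
 \|Y\|^2\le(2\theta/x^2-1)\,|\av h|^2 .
\end{equation}
\end{Proposition}

\begin{proof}
Take any eigenfunction with $|\eta|^2\le x^2s$ and $|\lambda|=ls$, where
$l\le\theta$.

\emph{Step 1: removing the mean.} If $\eta\ne0$, then \eqref{system} with $v=1$
gives $j:=\kk\cdot\av W=(\beta+i\lambda/\eta)\av h$. Since
$2i\beta=\eta-\bar\eta$,
\[
 |\beta+i\lambda/\eta|^2
 =\beta^2+\Re\lambda-\Re(\lambda\bar\eta/\eta)+|\lambda/\eta|^2 .
\]
Subtracting $|j|^2$ from \eqref{energy}, we obtain
\[
 \|W-j\kk\|^2=\beta^2\|w\|^2+\Re\lambda\,(\|w\|^2+\|Y\|^2)
 +\big(\Re(\lambda\bar\eta/\eta)-|\lambda/\eta|^2\big)|\av h|^2 .
\]
Therefore
\begin{equation}\label{step1}
 s^{-1}\|W-j\kk\|^2\le(x^2+l)\|w\|^2+l\|Y\|^2+(l-l^2/x^2)|\av h|^2 .
\end{equation}
If $\eta=0$, then $\lambda\av h=0$, and \eqref{step1} holds with $j=0$.

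\emph{Step 2: the extension inequality.} Write $W-j\kk=F+Y$ with
$F=\nabla_\alpha h-j\kk$. The field $e^{i\alpha\kk\cdot y}F$ is the gradient of a
function in $H^1(Q)$. Let $\Pi$ be the orthogonal projection of $L^2(P)^2$ onto
the complement of $\nabla_\alpha H^1_0(P)$. By the definition of $A$,
$\|\Pi F\|_P\le A\|F\|_H$. Hence
\[
 \|\Pi Y\|_P\le\|F+Y\|_P+A\|F\|_H\le s^{-1/2}\|W-j\kk\| .
\]
For $v\in H_0^1(P)$, \eqref{system} gives
$(Y,\nabla_\alpha v)=(h-\beta\kk\cdot Y,v)$, and
$\Lambda_P\|v\|^2\le\|\nabla_\alpha v\|^2$. So
\[
 \|Y-\Pi Y\|_P^2\le\Lambda_P^{-1}(\|h\|+x\|Y\|)^2\le e\,(\|h\|^2+\|Y\|^2).
\]
Combining these two estimates with \eqref{step1} and
$\|h\|^2=|\av h|^2+\|w\|^2$ yields
\begin{equation}\label{DN}
 D(l)\|Y\|^2\le N(l)|\av h|^2 .
\end{equation}
If $\av h=0$, or if $l=\theta$, this forces $Y=0$ and $\av h=0$, and then $h=0$.
So $\av h\ne0$ and $l<\theta$. Moreover $D(l)\ge\theta-l$, and by concavity
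$N(l)\le(\theta-l)(2\theta/x^2-1)$. This proves \eqref{cone}.

\emph{Step 3: counting eigenvalues.} We use the operator Rouch\'e theorem of
Gohberg \& Sigal (1971). If a holomorphic Fredholm family on a closed disc is
invertible on the boundary circle, then the total algebraic multiplicity of its
eigenvalues in the disc is unchanged by small holomorphic perturbations. By
Step~2 this applies to $T(\eta,\cdot)$ on $|\lambda|\le\theta s$ whenever
$|\eta|\le x\sqrt s$.

At $\eta=0$ we have $\lambda\av h=0$, so the only eigenvalue is $\lambda=0$. The
kernel of $T(0,0)$ consists of the constants, and $\partial_\lambda T(0,0)$ takes
the value $-\mu\ne0$ on the pair $(1,1)$, by \eqref{form} and \eqref{mu}. The
total multiplicity is therefore one for every $|\eta|\le x\sqrt s$. By the
implicit function theorem, the eigenvalue and the eigenfunction with $\av h=\mu$
are holomorphic in $\eta$. For real $\eta$ the eigenvalue is nonnegative and is
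the only point of $[0,\theta s]$ at which $T$ is not invertible. It therefore
equals $\lambda_1(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Take $x^2=\frac34$ and $\theta=\frac56$. By \eqref{fourier} we may take
$\gamma=\frac15$, and since $\Lambda_P\ge2\pi^2$ we may take $e=0.089$. Then
$D(\theta)>0.01$ and $N(\theta)=0.089-\frac5{54}<0$. So $R\ge R_1$.

Now let $u$ be defined on the annulus $r<|y|<r\exp\tau$. Given the $n$th Fourier
mode of its inner trace, the least energy in the annulus is $\tanh(|n|\tau)$
times the energy of the harmonic extension into the disc. Hence
\begin{equation}\label{annulus}
 \|\nabla Eu\|^2_{\{|y|<r\}}\le\coth\tau\ \|\nabla u\|^2_{\rm annulus}.
\end{equation}
With outer radius $\frac12$ this gives $A^2\le(1+4r^2)/(1-4r^2)$, that is,
$s\ge\frac12(1-4r^2)$.
\end{proof}

\begin{Remark}\label{rhombus}
Let $P=\{4|y_1|+|y_2|/\varepsilon<1\}$ with $\varepsilon$ small, and let
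$\kk=(1,0)$. A function on $H$ that is even in $y_2$ can be extended by vertical
reflection across the upper and lower boundaries of $P$, with a constant
independent of $\varepsilon$. The proof above, carried out among even functions,
gives $R_c\ge1/C$. On the other hand $a\ge1-2\varepsilon$, and testing with
$\operatorname{sgn}y_2$ times a fixed cutoff supported in $|y|<\frac18$ gives
$\sigma\le C\varepsilon$. So $R_c$ is not bounded by a multiple of
$\nqs\sqrt\sigma$. Here the series go on converging after they have ceased to
describe the lowest frequency.
\end{Remark}

\section{Proof of Convergence up to the Resonance Scale}\label{sec:lower}

To gain the factor $\nqs$, we replace the phase $\kk\cdot y$ by $\phi$. Its
gradient $b$ may be very large in narrow gaps, so we first estimate
multiplication by $b$. These estimates are particular to two dimensions.

\subsection{Weighted Inequalities}

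Let $w\in\Hper(Q)$ be real. By Fubini's theorem there are a horizontal and a
vertical line along each of which the variation of $w$ over one period is at most
$\|\nabla w\|$. The oscillation of a periodic function is at most half its
variation. This also applies to the mean of $w$ along a line, as a function of
the position of the line. Hence there is a translate $Q'$ of $Q$ with
\begin{equation}\label{grid}
 |w-\av w|\le\|\nabla w\|\quad\text{on }\partial Q'.
\end{equation}
If $w$ is smooth and $w_0$ is its value at the corners of $Q'$, then also
\begin{equation}\label{grid2}
 |w-w_0|\le\tfrac12\|\nabla w\|\quad\text{on }\partial Q'.
\end{equation}

\begin{Lemma}\label{weighted}
Let $\varrho\ge0$ be bounded and periodic. Let $\varphi$ be real, with
$\varphi-\kk\cdot y\in\Hper(Q)$ and $\nabla\cdot\varrho\nabla\varphi=0$. Assume
that $\pm\varphi$ obey the maximum principle on every translate of $Q$. Then the
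oscillation of $\varphi$ on any such translate is at most $M=5\|\nabla\varphi\|$.
For each real $w\in\Hper(Q)$ there is a constant $w_0$ with
$|w_0-\av w|\le\|\nabla w\|$ and
\begin{equation}\label{wp}
 \|\sqrt\varrho\,(w-w_0)\nabla\varphi\|
 \le\tfrac12\|\sqrt\varrho\,\nabla\varphi\|\,\|\nabla w\|
 +M\|\sqrt\varrho\,\nabla w\| .
\end{equation}
\end{Lemma}

\begin{proof}
Apply \eqref{grid} to $f=\varphi-\kk\cdot y$ and use the maximum principle for
$\varphi$ on $Q'$. This gives
$|f-\av f|\le\|\nabla f\|+\sqrt2\le\sqrt3\|\nabla\varphi\|$ on $Q'$, and hence
everywhere. The oscillation bound follows, since $2\sqrt3+\sqrt2<5$ and
$\|\nabla\varphi\|\ge1$.

By density and Fatou's lemma it suffices to prove \eqref{wp} for smooth $w$. Take
$Q'$ and $w_0$ from \eqref{grid2}. The function
\begin{equation}\label{trunc}
 v=\big(|w-w_0|-\tfrac12\|\nabla w\|\big)_+
\end{equation}
vanishes on $\partial Q'$. Choose a constant $\varphi_0$ with
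$|\varphi-\varphi_0|\le M/2$ on $Q'$, and test the equation with
$(\varphi-\varphi_0)v^2$. This gives
\[
 \|\sqrt\varrho\,v\nabla\varphi\|^2
 =-2\int_{Q'}\varrho(\varphi-\varphi_0)v\nabla\varphi\cdot\nabla v
 \le M\|\sqrt\varrho\,v\nabla\varphi\|\,\|\sqrt\varrho\,\nabla v\| .
\]
Since $|\nabla v|\le|\nabla w|$ and $|w-w_0|\le v+\frac12\|\nabla w\|$, we obtain
\eqref{wp}.
\end{proof}

The lemma applies to $\varphi=\phi$ and $\varrho=1_H$. Indeed, suppose that
$(\pm\phi-t)_+$ vanishes on $\partial Q'$, and extend it by zero to the plane.
Testing with it shows that it is constant, hence zero, on the connected periodic
host. Harmonicity then makes it zero in the rods. In particular $M\le5L$ and
$\|\chi\|_\infty\le\sqrt3L$.

On $\Hper(Q)$ we use the norm
\[
 \|w\|_*^2=\sigma^{-1}\|\nabla w\|_H^2+\|\nabla w\|_P^2+\|w\|^2 .
\]

\begin{Lemma}\label{multiplier}
For all $w\in\Hper(Q)$, $\ \sigma^{-1/2}\|bw\|_H+\|bw\|_P\le CL\|w\|_*$.
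\end{Lemma}

\begin{proof}
We may take $w$ real and smooth. The estimate in $H$ follows from \eqref{wp},
because $\sqrt a=L\sqrt\sigma$. With $v$ as in \eqref{trunc} we have
$|w|\le v+C\|w\|_*$, and $\|b\|\le L$. So it remains to estimate $\|bv\|_P$.

Let $g$ be the periodic extension of $(\phi-\phi_0)v$ from $Q'$, where
$|\phi-\phi_0|\le M/2$ on $Q'$. It belongs to $\Hper(Q)$, and the preceding proof
gives $\|\nabla g\|_H\le\frac32M\|\nabla w\|_H$. By the definition of $\sigma$,
$\|\nabla Eg\|\le CL\|w\|_*$.

Put $z=g-Eg\in H_0^1(P)$. Since $\phi$ is harmonic in $P$, the test used in the
preceding proof gives $\|bz\|_P\le M\|\nabla z\|_P$. Harmonicity also gives
$(b,\nabla(vz))_P=0$, that is, $(bv,\nabla z)_P=-(bz,\nabla v)_P$. Finally,
$|\nabla g-bv|\le\frac M2|\nabla v|$ pointwise. Hence
\[
 \|\nabla z\|_P^2=(\nabla g,\nabla z)_P
 \le\tfrac32M\|\nabla v\|_P\|\nabla z\|_P .
\]
Therefore
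$\|bv\|_P\le\|\nabla Eg\|+\|\nabla z\|_P+\frac M2\|\nabla v\|\le CL\|w\|_*$.
\end{proof}

\subsection{Proof of the Lower Bound in Theorem \ref{main}}

\begin{Proposition}\label{lower}
There is an absolute constant $c_1>0$ such that $R\ge c_1/L$, and
$|\lambda(\eta)|\le\sigma$ for $|\eta|<c_1/L$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{multiplier}, multiplication by $\chi$ is bounded on $\Hper(Q)$. So
multiplication by $e^{i\eta\chi}$ is a holomorphic family of automorphisms. The
substitutions $h=e^{i\eta\chi}g$ and $v=e^{i\bar\eta\chi}f$ replace $\nabla_\eta$
by $D_\eta=\nabla+i\eta b$. Put $\lambda=\sigma\nu$ and $f_0=f-Ef$. Equations
\eqref{master} and \eqref{interior} together say that $S(g,f)=0$ for all $f$,
where
\begin{align*}
 S(g,f)={}&(D_\eta g,D_{\bar\eta}f_0)_P+(1-\sigma\nu)(g,f_0)_P
 +\sigma^{-1}(D_\eta g,D_{\bar\eta}f)_H\\
 &-\nu\Big[(g,Ef)+\frac{(D_\eta g,D_{\bar\eta}Ef)_P}{1-\sigma\nu}\Big].
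\end{align*}
This form is holomorphic in $(\eta,\nu)$. By Lemma~\ref{multiplier},
$|S(g,f)|\le C\|g\|_*\|f\|_*$ for $L|\eta|\le1$ and $|\nu|\le\frac12$.

Given an antilinear functional $\Phi$ and a number $m$, consider the problem of
finding $g$ and $q\in\mathbb C$ with
\begin{equation}\label{border}
 S(g,f)+q\,\overline{\av f}=\Phi(f)\quad\text{for all }f,\qquad \av g=m .
\end{equation}
At $(\eta,\nu)=(0,0)$ it is uniquely solvable, with an absolute bound in the norm
$\|\cdot\|_*$. To see this, first take $f=1$, which gives $q=\Phi(1)$. Next take
$f=Ef$. For such $f$ we have
$\|f-\av f\|_*^2\le3\sigma^{-1}\|\nabla f\|_H^2$, so the Lax--Milgram lemma
determines and bounds $Eg$ up to a constant. Taking $f\in H^1_0(P)$ then
determines and bounds $g-Eg$. The remaining freedom is a multiple of $\psi_0$,
which is fixed by $\av g=m$; here $\mu\ge\frac78$ and $\|\psi_0\|_*\le1$.

By Cauchy's estimates and a Neumann series, \eqref{border} remains uniquely
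solvable, with an absolute bound, when $L|\eta|\le c_2$ and $|\nu|\le c_2$, for
some absolute $c_2\in(0,\frac12)$. Let $g(\eta,\nu)$, $q(\eta,\nu)$ be the
solution with $\Phi=0$ and $m=\mu$. An eigenfunction exists exactly when $q=0$,
and it is then a multiple of $e^{i\eta\chi}g$.

Taking $f=1$ gives $q(0,\nu)=\mu\nu$. So $|q-\mu\nu|\le CL|\eta|$ by Schwarz's
lemma. If $L|\eta|<c_1$ with $c_1$ small, Rouch\'e's theorem gives exactly one
zero $\nu(\eta)$ in $|\nu|<c_2$. It is holomorphic, and $|\nu(\eta)|\le CL|\eta|$.
The eigenfunction satisfies $\|e^{i\eta\chi}g-\psi_0\|\le CL|\eta|$. After
decreasing $c_1$ its mean is nonzero, so it can be normalized. For real $\eta$,
uniqueness gives $\sigma\nu(\eta)=\lambda_1(\eta)$, as in
Proposition~\ref{criterion}.
\end{proof}

\section{Proof of Optimality}\label{sec:upper}

We show that if the series converged far beyond $1/L$, then $\lambda(\eta)$ would
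be almost exactly $\xi_0^2\eta^2$ on the scale $1/L$. A trial function then shows
that the first band cannot behave in this way. Lemma~\ref{coeff} is too weak for
the first step when $\xi_0^2$ is small. We use instead the values that
$\lambda(\eta)$ omits.

\subsection{Imaginary Wavenumbers}

For $\lambda=-t<0$ the field equation is elliptic:
\begin{equation}\label{elliptic}
 \nabla\cdot\epsilon^{-1}\nabla u=tu,\qquad
 \epsilon^{-1}=1\ \text{in }H,\qquad\epsilon^{-1}=\frac t{1+t}\ \text{in }P.
\end{equation}
Its solutions are continuous. We use the following standard consequence of the
Krein--Rutman theorem (see Agmon 1984; Kuchment 2016). For real $\beta$, the
operator $-\nabla\cdot\epsilon^{-1}\nabla+t$ on $e^{-\beta\kk\cdot y}\Hper(Q)$
has an algebraically simple real eigenvalue $\Theta(\beta,t)$ of least real part,
with a strictly positive eigenfunction. This eigenvalue is real-analytic in
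$(\beta,t)$, and passing to the adjoint shows that it is even in $\beta$.

\begin{Lemma}\label{positive}
For $0<\beta<R_c$, the number $t(\beta)=-\lambda(i\beta)$ satisfies
\[
 \max\{a\beta^2,\ \beta^2-1\}\le t(\beta)\le\beta^2 .
\]
Equation \eqref{elliptic} with $t=t(\beta)$ has positive solutions
$u_\pm\in e^{\mp\beta\kk\cdot y}\Hper(Q)$, and
\begin{equation}\label{log}
 \av{\epsilon^{-1}|\nabla\log u_\pm|^2}=t .
\end{equation}
Moreover $R<5$.
\end{Lemma}

\begin{proof}
Dividing the eigenvalue equation by the positive eigenfunction $u$ and
integrating gives
\[
 \Theta(\beta,t)=t-\av{\epsilon^{-1}|\nabla\log u|^2}\le t-a\beta^2 .
\]
Also $\Theta(0,t)=t$. So for each $t>0$ there is a $\beta\in(0,\sqrt{t/a}\,]$
with $\Theta(\beta,t)=0$. For small $t$, the uniqueness in
Proposition~\ref{criterion} shows that $t=t(\beta)$.

Let $(0,\beta_*)$ be the maximal interval in $(0,R_c)$ on which $t(\beta)>0$. The
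analytic function $\Theta(\beta,t(\beta))$ has uncountably many zeros there, so
it vanishes identically. Then $t(\beta)\ge a\beta^2$, which forces $\beta_*=R_c$.
This proves the existence of $u_\pm$ and \eqref{log}. From \eqref{log} we get
$\beta^2\le\|\nabla\log u_\pm\|^2\le1+t$, and \eqref{energy} gives $t\le\beta^2$.

Suppose that $R\ge5$. Lemma~\ref{coeff} gives
$|\lambda-\xi_0^2\eta^2|\le16/21$ for $|\eta|=2$. Then
$\lambda(2)=\lambda_1(2)<1$ implies $4\xi_0^2<2$, while $t(2)\ge3$ implies
$4\xi_0^2>2$. This is a contradiction.
\end{proof}

From now on let $\rho=\min\{R_c,5\}$, so that $\rho\ge R$. The next lemma
separates $\pm i\beta$ from all other wavenumbers with the same frequency.

\begin{Lemma}\label{isolation}
There is an absolute constant $c_3\in(0,1)$ with the following property. If
$0<\beta<\rho$, $|\eta|<R_c$, $\eta\ne\pm i\beta$ and $\lambda(\eta)=-t(\beta)$,
then
\[
 (\Im\eta)^2\ge\beta^2+(c_3\beta-|\Re\eta|)_+^2 .
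\]
\end{Lemma}

\begin{proof}
\emph{Step 1: a Harnack inequality.} Write $t=t(\beta)\le25$ and
$\ell=\log u_\pm$. Since $\|\nabla\ell\|^2\le26$, \eqref{grid} gives a translate
$Q'$ on whose boundary $\ell$ oscillates by at most $C$. The function $u_\pm$ is
a subsolution, so $\ell\le\sup_{\partial Q'}\ell$ in $Q'$. In the other
direction,
\[
 \nabla\cdot\Big(\frac{1+t}{t}\,\epsilon^{-1}\nabla\ell\Big)\le1+t\le26,
\]
and the coefficient on the left is at least $1$. Stampacchia's bound for
supersolutions, whose constant does not involve the upper bound of the
coefficient (Gilbarg \& Trudinger 1983, Theorem 8.16), gives
$\ell\ge\inf_{\partial Q'}\ell-C$. So we may normalize $u_\pm$ to make the
periodic function $u_+u_-$ lie between $1$ and $C$.

\emph{Step 2: a Poincar\'e inequality.} Put
\[
 \varrho=\epsilon^{-1}u_+u_-,\qquad \varphi=\frac1{2\beta}\log\frac{u_-}{u_+}.
\]
Then $\varphi-\kk\cdot y$ is periodic, and
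$2\beta\varrho\nabla\varphi=\epsilon^{-1}(u_+\nabla u_--u_-\nabla u_+)$ is
divergence free. We have $\varrho\ge t/26$, and \eqref{log} gives
$\|\sqrt\varrho\,\nabla\varphi\|^2\le Ct/\beta^2$. Hence
$\|\nabla\varphi\|\le C/\beta$. Apply Lemma~\ref{weighted} to real and imaginary
parts, and recall that the weighted mean is the best constant in \eqref{wp}. For
periodic $g$ we obtain
\begin{equation}\label{poincare}
 c_3\beta\,\|\sqrt\varrho\,g\nabla\varphi\|\le\|\sqrt\varrho\,\nabla g\|
 \qquad\text{whenever}\quad\av{\varrho|\nabla\varphi|^2g}=0 .
\end{equation}

\emph{Step 3: the transformed equation.} Write the solution
$u=e^{i\eta\kk\cdot y}h_\eta$ of \eqref{elliptic} as
$u=\sqrt{u_+u_-}\,e^{i\eta\varphi}g$, with $g$ bounded and in $\Hper(Q)$. Then
$u/u_+=e^{(\beta+i\eta)\varphi}g$ and
$\nabla\cdot(\epsilon^{-1}u_+^2\nabla(u/u_+))=0$. Test this with
$e^{(\beta-i\eta)\varphi}\bar f$, where $f$ is bounded and periodic. The terms
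linear in $\beta$ add up to
$\beta\av{\varrho\nabla\varphi\cdot\nabla(g\bar f)}=0$, and there remains
\[
 \big\langle\varrho\,(\nabla g+i\eta g\nabla\varphi)\cdot
 (\nabla\bar f-i\eta\bar f\nabla\varphi)\big\rangle
 +\beta^2\av{\varrho|\nabla\varphi|^2g\bar f}=0 .
\]
The choice $f=1$ gives $(\eta^2+\beta^2)\av{\varrho|\nabla\varphi|^2g}=0$, so
\eqref{poincare} applies. The real part of the choice $f=g$ is
\[
 \|\sqrt\varrho\,(\nabla g+i(\Re\eta)g\nabla\varphi)\|^2
 =\big((\Im\eta)^2-\beta^2\big)\|\sqrt\varrho\,g\nabla\varphi\|^2 .
\]
The last norm is nonzero, since otherwise $g$ would be constant and hence zero.
The triangle inequality and \eqref{poincare} finish the proof.
\end{proof}

\subsection{Doubling and Rigidity}

By Montel's theorem, the holomorphic functions on a fixed domain that omit $-1$
and $-2$ and vanish at a fixed point are uniformly bounded on compact subsets. We
use this twice.

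\begin{Lemma}\label{doubling}
There are absolute constants $\varepsilon,K>0$ such that
$t((1+\varepsilon)\beta)\le Kt(\beta)$ for $0<\beta\le\rho/2$.
\end{Lemma}

\begin{proof}
Fix $\varepsilon<c_3/4$ with $(1+4\varepsilon)^2<1+(c_3-4\varepsilon)^2$. We may
suppose that $t((1+\varepsilon)\beta)>2t(\beta)$. Then $t(\beta')=2t(\beta)$ for
some $\beta'\in(\beta,(1+\varepsilon)\beta)$. Apply Lemma~\ref{isolation} to
$\beta$ and to $\beta'$. It shows that $\lambda(\beta\zeta)/t(\beta)$ omits $-1$
and $-2$ on the connected open set
\[
 \{|\zeta|<1\}\cup\{2\varepsilon<|\zeta-i|<4\varepsilon\}.
\]
This function vanishes at $0$, so it is bounded by an absolute constant on the
circle $|\zeta-i|=3\varepsilon$. It is holomorphic inside that circle, so the
same bound holds at $\zeta=i(1+\varepsilon)$.
\end{proof}

\begin{Proposition}[Rigidity]\label{rigidity}
Along any sequence of crystals and directions with $\rho L\to\infty$, the
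functions
\[
 f(\zeta)=\frac\mu\sigma\,\lambda\Big(\frac\zeta L\Big)
 =\zeta^2+\frac{\xi_2^2}{\xi_0^2L^2}\,\zeta^4+\cdots
\]
converge to $\zeta^2$, locally uniformly in $\mathbb C$.
\end{Proposition}

\begin{proof}
Put $m(\tau)=-f(i\tau)$. Lemma~\ref{positive} gives $m(\tau)\ge\frac78\tau^2$ for
$\tau<\rho L$, and Proposition~\ref{lower} gives $m(\tau)\le1$ for $\tau<c_1$.
Iterating Lemma~\ref{doubling}, we find an absolute $N$ such that
$m(\tau)\le C\tau^N$ for $1\le\tau\le\rho L/2$.

Fix $\tau\ge1$. Far enough along the sequence, these bounds show that $m$ takes
the value $2m(2\tau)$ somewhere in $(2\tau,\rho L)$. By Lemma~\ref{isolation},
$f/m(2\tau)$ then omits $-1$ and $-2$ on $|\zeta|<2\tau$. Hence $|f|\le C\tau^N$
on $|\zeta|\le\tau$. The sequence is therefore normal, and each of its limits is
an even polynomial $p(\zeta)=\zeta^2+O(\zeta^4)$.

By Lemma~\ref{isolation} and Hurwitz's theorem, $p(\zeta)\ne p(i\tau)$ whenever
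$|\Im\zeta|<\tau$. Suppose that $p$ has degree $n\ge4$. As $\tau\to\infty$,
$p(\tau\zeta)/p(i\tau)\to(\zeta/i)^n$. So for large $\tau$ this quotient equals
$1$ at a point close to $ie^{2\pi i/n}$. Such a point has $|\Im\zeta|<1$, a
contradiction. Thus $p=\zeta^2$.
\end{proof}

\subsection{Proof of the Upper Bound in Theorem \ref{main}}

\begin{Lemma}\label{fourth}
$\xi_2^2\le-\frac34\,\xi_0^2\,\|b\|_P^2$.
\end{Lemma}

\begin{proof}
For small real $\eta$ take $u=e^{i\eta\phi}$ in \eqref{form}, so that
$\|\nabla u\|_H^2=a\eta^2$. The extension that minimizes
$\|U\|^2+\|\nabla U\|_P^2$ solves $\Delta U=U$ in $P$. By the maximum principle,
$\Re U\ge\psi_0\cos(\eta\sup_Q|\phi|)$, which exceeds $\sqrt3/2$ for small
$\eta$. Now $|U|$ extends $1$, and $\arg U$ extends $\eta\phi$. By \eqref{mu} and
Dirichlet's principle,
\[
 \|U\|^2+\|\nabla U\|_P^2
 =\|U\|^2+\|\nabla|U|\|_P^2+\|U\nabla\arg U\|_P^2
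 \ge\mu+\tfrac34\eta^2\|b\|_P^2 .
\]
So $\lambda_1(\eta)\le a\eta^2/(\mu+\frac34\eta^2\|b\|_P^2)$. Compare the terms
of order $\eta^4$ and use $\mu\le1$.
\end{proof}

Suppose that the upper bound is false. Then $RL\to\infty$ along some sequence of
crystals and directions. By Proposition~\ref{rigidity}, for each fixed real
$\zeta$,
\begin{equation}\label{parabola}
 \lambda_1(\zeta/L)=\frac\sigma\mu\,\big(\zeta^2+o(1)\big).
\end{equation}
Since $\lambda_1<1$ and $\zeta$ is arbitrary, $\sigma\to0$.
Proposition~\ref{rigidity} and Lemma~\ref{fourth} give $\|b\|_P=o(L)$, and
$\|b\|_H^2=\sigma L^2$. Hence $\|b\|=o(L)$, and \eqref{L} gives
$\sper=(1+o(1))\sigma$.

We can therefore choose a real periodic $w$, harmonic in $P$, with
$\|\nabla w\|=1$ and $\|\nabla w\|_H^2\le2\sigma$. After subtracting a constant
from $w$, Lemma~\ref{weighted} gives
\[
 \|bw\|_H\le\tfrac12\sqrt a+5\|b\|\sqrt{2\sigma}=\big(\tfrac12+o(1)\big)\sqrt a .
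\]
Take $\eta=2/L$ and $u=e^{i\eta\phi}w$. Since $\eta^2a=4\sigma$,
\begin{equation}\label{trial}
 \|\nabla u\|_H^2=\|\nabla w\|_H^2+\eta^2\|bw\|_H^2\le(3+o(1))\sigma .
\end{equation}

Since $\av\phi=0$, we have $|\eta\phi|\le\vartheta:=10\|b\|/L$ on $Q$, and
$\vartheta\to0$. The map
\[
 \Psi(z)=\operatorname{sgn}(\Re z)\min\{|z|,\ |\Re z|/\cos\vartheta\}
\]
has Lipschitz constant $1/\cos\vartheta$, and $\Psi(u)=w$ in $H$. If $U$ is any
extension of $u$, then $\Psi(U)$ extends $w$, and so
\[
 \|\nabla U\|_P^2\ge\cos^2\vartheta\,\|\nabla w\|_P^2=1-o(1).
\]
Now \eqref{form} and \eqref{trial} give $\lambda_1(2/L)\le(3+o(1))\sigma$. But
\eqref{parabola} gives $\lambda_1(2/L)\ge(4-o(1))\sigma$. This contradiction
completes the proof of Theorem~\ref{main}.\qed

\section{Small Rods and Nearly Touching Rods}\label{sec:limits}

\subsection{Proof of Theorem \ref{limits}(i)}

Consider any sequence of crystals and directions with $P\subset\{|y|<r\}$ and
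$r\to0$.

\emph{The lower bound.} We have $|Y_G|\le|P|^{1/2}\|Y\|$ and
$\sum_{G\ne0}|G|^{-4}<\infty$. So \eqref{fourier} and the Cauchy--Schwarz
inequality give $\|w\|^2\le Cr\|Y\|^2$. Also $\Lambda_P\to\infty$.
Proposition~\ref{criterion} therefore applies eventually, for any fixed
$x^2<\theta<1$. Hence $\liminf R/\sqrt s\ge1$, and eventually
\begin{equation}\label{smallbound}
 |\lambda(\eta)|\le s\qquad\text{for }|\eta|<x\sqrt s .
\end{equation}

\emph{The resonance.} Choose $u$ nearly extremal for $A$. One of the dyadic
annuli between radii $r$ and $\frac12$ carries at most a fraction $C/|\log r|$ of
$\|\nabla u\|_H^2$. Subtract the mean of $u$ over that annulus, and cut $u$ off
across it. By the scale-invariant Poincar\'e inequality, the result satisfies
$\|\nabla Eu\|_P^2\ge(1-o(1))A^2\|\nabla u\|_H^2$. It vanishes on $\partial Q$,
so it is admissible for $\sigma$, and in \eqref{form} for every real $\eta$. Thus
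\begin{equation}\label{cap}
 s\le\sigma\le(1+o(1))s,\qquad
 \sup_{\eta\in\mathbb R}\lambda_1(\eta)\le(1+o(1))s .
\end{equation}

\emph{The index.} Clearly $\mu\to1$ and $a\le1$. The number $a$ decreases when
$P$ is enlarged to the disc of radius $r$. For that disc, \eqref{annulus} bounds
$A$, and
\[
 a=(b,\kk)_H=1-(b,\kk)_P\ge1-A\sqrt{a|P|}\to1 .
\]
So $\nqs\to1$.

\emph{The upper bound.} Suppose that $R\ge(1+\varepsilon)\sqrt s$ along a
subsequence. By Lemma~\ref{coeff}, the functions
$\lambda(\sqrt s\,\zeta)/(s\zeta^2)$ are locally bounded on
$|\zeta|<1+\varepsilon$. Let $F$ be a limit. Then $F(0)=1$, and
\eqref{smallbound} with the maximum principle gives $|F|\le1$ on the unit disc.
So $F\equiv1$. For real $\zeta\in(1,1+\varepsilon)$ this means
$\lambda_1(\sqrt s\,\zeta)/s\to\zeta^2>1$, contrary to \eqref{cap}.

For a disc, the function $u=y_1/|y|^2$ shows that $A\ge1$. With \eqref{annulus}
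this gives $s\to\frac12$.\qed

\subsection{Proof of Theorem \ref{limits}(ii)}

We write $\asymp$ for comparability with absolute constants. On the torus, the
host has two necks, centered at $(\frac12,0)$ and $(0,\frac12)$. Let $H_0$ be the
host with the balls of radius $\frac1{10}$ about these points removed. For small
$\delta$, the domains $H_0$ are uniformly bi-Lipschitz images of one connected
Lipschitz domain.

We first show that $\sper\ge\sqrt\delta/C$. Let $w$ be periodic, with mean zero
on $H_0$. Let $\zeta_1,\zeta_2$ be fixed cutoffs, equal to $1$ within distance
$\frac18$ of the respective centers and to $0$ beyond distance $\frac14$. By the
Poincar\'e and trace inequalities on $H_0$, the harmonic extension of
$(1-\zeta_1-\zeta_2)w$ has energy at most $C\|\nabla w\|_H^2$. Each $\zeta_jw$
may be viewed as a function on the exterior of two discs in the plane, with
energy at most $C\|\nabla w\|_H^2$. A M\"obius map takes this exterior to an
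annulus with $\tau=2\operatorname{arccosh}(1/(1-\delta))\asymp\sqrt\delta$.
Applying \eqref{annulus} to each of the two discs gives
$\|\nabla Ew\|^2\le C\delta^{-1/2}\|\nabla w\|_H^2$, as claimed.

Next we estimate $b$ with a neck trial function, in the spirit of Keller (1963).
Define $\tilde\phi$ on the periodic host to be $\kk\cdot n$ on the pore around
$n+(\frac12,\frac12)$, for $n\in\mathbb Z^2$, with linear interpolation along the
central part of length $\sqrt\delta$ of each neck. The neck has width $O(\delta)$
there, so
\[
 a+\|\nabla(\tilde\phi-\phi)\|_H^2=\|\nabla\tilde\phi\|_H^2\le C\sqrt\delta .
\]
The function $\tilde\phi-\phi$ is periodic. The bound on $\sper$ therefore gives
$\|\nabla E\tilde\phi-b\|\le C$ and $a/\sper\le C$.

The trace of $\tilde\phi$ on $\partial P$ is a step function with four jumps, of
sizes $|\hat\kappa_1|$ and $|\hat\kappa_2|$, each spread over an arc of length
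$\asymp\sqrt\delta$. Douglas's formula expresses $\|\nabla E\tilde\phi\|_P^2$ as
a constant times
\[
 \iint_{\partial P\times\partial P}
 \frac{|\tilde\phi(y)-\tilde\phi(y')|^2}{|y-y'|^2}\ \asymp\ |\log\delta| .
\]
By \eqref{L}, $L^2\asymp\|b\|_P^2\asymp|\log\delta|$.

Proposition~\ref{lower} now gives the lower bound for $R$, and hence for $R_c$.
If $R_cL$ were unbounded as $\delta\to0$, then $\rho L$ would be unbounded too.
Proposition~\ref{rigidity} and Lemma~\ref{fourth} would give $\|b\|_P=o(L)$ along
a sequence, which is false. So $R\le R_c\le C/L$.\qed

\section{Effective Properties and Error Bounds}\label{sec:errors}

For $|\eta|<R_1$, inequality \eqref{cone} reads $\|Y\|^2\le\frac{11}9\mu^2$.
Together with \eqref{fourier} it gives
\begin{equation}\label{field}
 \|h_\eta-\mu\|<\mu/4,\qquad \|h_\eta\|_{H^1(Q)}\le2 .
\end{equation}

\subsection{The Host Average and the Effective Permeability}

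Let $m_H(\eta)$ be the average of $h_\eta$ over the host. By \eqref{field},
$4|H|^{1/2}(m_H/\mu-1)$ maps the disc $|\eta|<R_1$ into the unit disc. Its value
at $\eta=0$ is nonnegative. If $|H|\ge\frac1{16}$, it follows at once that $m_H$
has no zero. Otherwise the Schwarz--Pick lemma shows that $m_H$ has no zero in
$|\eta|<4|H|^{1/2}R_1$. Thus the field series in the normalization of Fortes
\emph{et al.} (2010), which is that of $h_\eta/m_H$, converges for
\[
 |\eta|<\min\{1,\ 4|H|^{1/2}\}\,R_1 .
\]
For every circular rod this is the full radius $R_1$.

Suppose now that $|H|\ge\frac1{16}$ and that $P$ is invariant under a half turn.
Take as effective permeability the ratio $\mu_{\rm eff}=\mu/m_H$ of the cell
average to the host average. This differs from the definition in Fortes
\emph{et al.} (2010), which samples the host along a single line, but it has the
same quasi-static limit $\mu$. For real $\eta$, uniqueness gives
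$h_\eta(y)=\overline{h_\eta(-y)}$, so $m_H$ is real and hence positive. Therefore
$\mu_{\rm eff}$, $n^2_{\rm eff}=\eta^2/\lambda_1$ and
$\epsilon_{\rm eff}=n^2_{\rm eff}/\mu_{\rm eff}$ are positive on the whole
interval $0<\eta<R_1$.

\subsection{Error Bounds}

Put $q=|\eta|/R_1<1$. Lemma~\ref{coeff}, \eqref{field} and Cauchy's estimates
give, for every $P$ and every $N\ge0$,
\[
 \Big|\frac{\omega^2}{c^2k^2}-\sum_{n=0}^N\xi_{2n}^2\eta^{2n}\Big|
 \le\frac{q^{2N+2}}{1-q^2},\qquad
 \Big\|h_\eta-\sum_{n=0}^Nh_n\eta^n\Big\|_{H^1(Q)}\le\frac{2q^{N+1}}{1-q}.
\]
For example, take circular rods with $r=0.45$. At $\eta=1/340$, the edge of the
previously known disc of convergence, the two-term approximation of
$\omega^2/c^2k^2$ has error less than $2\cdot10^{-8}$. At $\eta=0.05$ the error
is less than $1.3\cdot10^{-3}$.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
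\item Agmon, S. 1984 On positive solutions of elliptic equations with periodic
coefficients in $\mathbb R^n$, spectral results and extensions to elliptic
operators on Riemannian manifolds. In \emph{Differential Equations},
North-Holland Math. Stud. {\bf 92}, 7--17.
\item Bergman, D. J. 1978 The dielectric constant of a composite material: a
problem in classical physics. \emph{Phys. Rep.} {\bf 43}, 377--407.
\item Briane, M. \& Casado-D\'iaz, J. 2007 Asymptotic behaviour of equicoercive
diffusion energies in dimension two. \emph{Calc. Var. PDE} {\bf 29}, 455--479.
\item Briane, M. \& Vanninathan, M. 2014 First Bloch eigenvalue in high contrast
media. \emph{J. Math. Phys.} {\bf 55}; arXiv:1305.7209.
\item Bruno, O. P. 1991 The effective conductivity of strongly heterogeneous
composites. \emph{Proc. R. Soc. A} {\bf 433}, 353--381.
\item Chen, Y. \& Lipton, R. 2013 Resonance and double negative behavior in
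metamaterials. \emph{Arch. Ration. Mech. Anal.} {\bf 209}; arXiv:1111.3586.
\item Conca, C., Orive, R. \& Vanninathan, M. 2006 On Burnett coefficients in
periodic media. \emph{J. Math. Phys.} {\bf 47}, 032902.
\item Fortes, S. P., Lipton, R. P. \& Shipman, S. P. 2010 Sub-wavelength
plasmonic crystals: dispersion relations and effective properties.
\emph{Proc. R. Soc. A} {\bf 466}; arXiv:0910.0889.
\item Fortes, S. P., Lipton, R. P. \& Shipman, S. P. 2011 Convergent power series
for fields in positive or negative high-contrast periodic media.
\emph{Comm. PDE} {\bf 36}; arXiv:1007.2640.
\item Gilbarg, D. \& Trudinger, N. S. 1983 \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd edn. Springer.
\item Gohberg, I. C. \& Sigal, E. I. 1971 An operator generalization of the
logarithmic residue theorem and the theorem of Rouch\'e.
\emph{Math. USSR Sb.} {\bf 13}, 603--625.
\item Heller, M. P., Serantes, A., Spali\'nski, M. \& Withers, B. 2023 Rigorous
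bounds on transport from causality. \emph{Phys. Rev. Lett.} {\bf 130}, 261601.
\item Keller, J. B. 1963 Conductivity of a medium containing a dense array of
perfectly conducting spheres or cylinders or nonconducting cylinders.
\emph{J. Appl. Phys.} {\bf 34}, 991--993.
\item Kuchment, P. 2016 An overview of periodic elliptic operators.
\emph{Bull. Amer. Math. Soc.} {\bf 53}, 343--414.
\item Lipton, R. \& Viator, R. 2017 Bloch waves in crystals and periodic high
contrast media. \emph{ESAIM Math. Model. Numer. Anal.} {\bf 51};
arXiv:1512.06062.
\item Raman, A. \& Fan, S. 2010 Photonic band structure of dispersive
metamaterials formulated as a Hermitian eigenvalue problem.
\emph{Phys. Rev. Lett.} {\bf 104}, 087401.
\item Shvets, G. \& Urzhumov, Y. A. 2004 Engineering the electromagnetic
properties of periodic nanostructures using electrostatic resonances.
\emph{Phys. Rev. Lett.} {\bf 93}, 243902.
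\end{list}}

\end{document}
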